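\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of the Carruth--Israel extension theorem for
$L^{2,p}(\R^2)$ when $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carruth and Israel constructed bounded linear extension operators
$L^{2,p}(E)\to L^{2,p}(\R^2)$, $1<p<2$, for sets $E$ made of a grid on one line
and a finite Cantor set on a parallel line. We give a short proof of their
theorem. The operator is explicit, and the only result quoted in the proof is
Hardy's inequality.
\end{abstract}

\section{Introduction}

For $p>1$, let $L^{2,p}(\R^2)$ be the space of continuous functions
$F:\R^2\to\R$ whose distributional Hessian is in $L^p$, with the seminorm
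$\|F\|_{L^{2,p}}=\|\nabla^2F\|_{L^p(\R^2)}$. If $E\subset\R^2$ is finite, then
$L^{2,p}(E)$ denotes the space of all $f:E\to\R$, with the \emph{trace seminorm}
\[
\|f\|_{L^{2,p}(E)}=\inf\{\|G\|_{L^{2,p}} : G\in L^{2,p}(\R^2),\ G|_E=f\}.
\]
Whitney's extension problem for this space is to find an extension of $f$ that
is linear in $f$ and attains the infimum up to a factor depending only on $p$.

For $p>2$ the problem was solved by Israel \cite{I}; see \cite{FIL} for higher
orders and dimensions. For $1<p<2$, Carruth and Israel \cite{CI} solved it for
the sets described below, by reducing it to a theorem of Fefferman and Klartag
\cite{FK} on weighted trees. They extended the reduction to other trees in
\cite{CI2}. Drake, Fefferman, Ren, and Skorobogatova \cite{DFRS} treated finite
subsets of a line. Recently Yang, Yuan, and Zhao \cite{YYZ} treated all planar
sets, using spline partitions of unity, an auxiliary forest, and an extension
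theorem for trees with arbitrary weights. Our aim is a much shorter argument for
the sets of \cite{CI}.

These sets are defined as follows. Fix $0<\varepsilon\le 1/3$ and an integer
$L\ge1$. Put $\Delta=\varepsilon^L$ and $E=E_1\cup E_2$, where
\begin{align*}
E_1&=(\Delta\Z\cap[-1,1])\times\{0\},\\
E_2&=\Big\{\Big(\sum_{\ell=1}^L s_\ell\varepsilon^\ell,\ \Delta\Big) :
s\in\{-1,1\}^L\Big\}.
\end{align*}
As in \cite{CI}, each point of $E_2$ is required to lie directly above a point
of $E_1$; this holds when $1/\varepsilon$ is an integer. (In \cite{CI},
$\varepsilon$ is taken below an unspecified absolute constant. Here $1/3$
suffices.)

\begin{thm}[Carruth--Israel]\label{thm: main}
Let $1<p<2$. There is a linear map $T:L^{2,p}(E)\to L^{2,p}(\R^2)$ such that
\[
(Tf)|_E=f\quad\text{and}\quad\|Tf\|_{L^{2,p}}\le C\|f\|_{L^{2,p}(E)}
\quad\text{for all } f\in L^{2,p}(E).
\]
The constant $C$ depends on $p$, but not on $\varepsilon$ or $L$.
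\end{thm}

Here is an outline of the proof. We deal with the two lines one after the other.
The data on $E_1$ are interpolated piecewise linearly, and the result is extended
to the plane by mollification. After subtracting this function, we may suppose
that $f=0$ on $E_1$.

The points of $E_2$ are the leaves of a binary tree. Let $V_\ell=\{-1,1\}^\ell$
be the set of words of length $\ell$, and let $V=V_0\cup\dots\cup V_L$. Write
$v\preceq s$ if $v$ is a prefix of $s$ (possibly $v=s$). We say that
$\alpha:V\to\R$ \emph{represents} $\phi:V_L\to\R$ if
\[
\phi(s)=\sum_{v\preceq s}\alpha(v)\quad\text{for every } s\in V_L.
\]
Given weights $\nu_1,\dots,\nu_L>0$, the \emph{energy} of $\alpha$ is
\[
\cE(\alpha)=\sum_{\ell=1}^L\nu_\ell\sum_{v\in V_\ell}|\alpha(v)|^p.
\]
Take $\phi=f|_{E_2}/\Delta$. For suitable weights, two observations connect the
tree with the plane.
\begin{enumerate}
\item If $\alpha$ represents $\phi$, then a sum of cutoff functions
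$\sum_v\alpha(v)\psi_v$ extends $f$. The Hessians of the $\psi_v$ live on
disjoint annuli, so the seminorm of the sum is controlled at once by
$\cE(\alpha)^{1/p}$.
\item If $G$ extends $f$, then vertical difference quotients of $G$ give a
representation of $\phi$ with energy at most $C\|G\|_{L^{2,p}}^p$. To see this,
we slide a vertical segment from each vertex to its parent and apply H\"older's
inequality on the trapezoid that it sweeps out.
\end{enumerate}
What remains is to choose a representation of nearly least energy linearly in
$\phi$. This is the theorem of \cite{FK}, stated for the increments of a function
on the tree. We prove it in Section \ref{sec: linear}.

\begin{thm}[Fefferman--Klartag]\label{thm: tree}
For any positive weights there is a linear map $H:\R^{V_L}\to\R^V$ such that
$H\phi$ represents $\phi$, and $\cE(H\phi)\le C\,\cE(\beta)$ for every $\beta$
that represents $\phi$. The constant $C$ depends only on $p$.
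\end{thm}

The main simplification is in the passage between the plane and the tree. The
steps above replace the Calder\'on--Zygmund decomposition, partition of unity,
patching estimate, Sobolev--Poincar\'e inequalities, chains of annuli, and
maximal function of \cite{CI}. The tree and, up to constants, its weights are
those of \cite{CI}, as is the idea of assigning a vertical slope to each vertex.
The mechanism in our proof of Theorem \ref{thm: tree}, which averages conditional
expectations over a window $[t,2t]$ and applies Hardy's inequality, is that of
\cite[Theorem 2.1]{YYZ}, and we claim no novelty for it. For weights that depend
only on depth, the variational construction of a height function and a measure
in \cite{YYZ} is unnecessary, and averaging against $dt/t$ reduces each increment
to an integral of a single difference. The result for $E_1$ is a special case of
\cite{DFRS}; we derive it from Gagliardo's trace estimates \cite{G}, whose proofs
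we include.

From now on $1<p<2$. The notation $A\lesssim B$ means that $A\le CB$ with $C$
depending only on $p$. Points of the plane are written $(x,y)$.

\section{Preliminaries}\label{sec: prelim}

Hardy's inequality \cite[Theorem 327]{HLP} states that, for measurable $a\ge0$,
\begin{equation}\label{eq: hardy}
\int_0^\infty\Big(\frac1t\int_0^ta\Big)^p\,dt
\le\Big(\frac p{p-1}\Big)^p\int_0^\infty a^p.
\end{equation}

Mollifications of $G\in L^{2,p}(\R^2)$ converge to $G$ pointwise and have
seminorm at most $\|G\|_{L^{2,p}}$. Hence, to bound a continuous function of
finitely many values of $G$ by $C\|G\|_{L^{2,p}}$, we may assume that $G$ is
smooth.

For a function $w$ on an interval $J$, set
\[
[w]_J^p=\int_J\int_J\frac{|w(x)-w(x')|^p}{|x-x'|^p}\,dx\,dx'.
\]
Since $p<2$, this is finite for step functions on a compact interval. The next
lemma is classical.

\begin{lem}\label{lem: trace}
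The following hold.
\begin{enumerate}
\item If $u\in C^\infty(\R^2)$, then
$[u(\cdot,0)]_\R\lesssim\|\nabla u\|_{L^p(\R^2)}$.
\item Let $J$ be a compact interval. There is a linear map $R$ from the
continuous piecewise affine functions on $J$ into $L^{2,p}(\R^2)$ such that
$Rg(\cdot,0)=g$ on $J$ and $\|Rg\|_{L^{2,p}}\lesssim[g']_J$.
\end{enumerate}
\end{lem}

\begin{proof}
For Part 1, let $w=u(\cdot,0)$ and $h>0$. Integrate $\nabla u$ along the segments
that join $(x,0)$ and $(x+h,0)$ to $(x,h)$. Minkowski's inequality gives
\[
\|w(\cdot+h)-w\|_{L^p(\R)}\le3\int_0^h\|\nabla u(\cdot,y)\|_{L^p(\R)}\,dy.
\]
Now divide by $h$ and apply \eqref{eq: hardy}.

For Part 2, both sides of the estimate scale alike, so take $J=[-1,1]$. Extending
the affine function that agrees with $g$ at $\pm1$ independently of $y$, and
subtracting it, we reduce to $g(\pm1)=0$. Then $g'$ has mean zero, and Jensen's
inequality gives $\|g'\|_{L^p(J)}\lesssim[g']_J$. Extend $g$ to $3J=[-3,3]$ by odd
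reflection at $\pm1$. This reflects $g'$ evenly, and folding $3J$ onto $J$ does
not increase distances. Therefore
\begin{equation}\label{eq: fold}
\|g\|_{L^\infty(3J)}+\|g'\|_{L^p(3J)}+[g']_{3J}\lesssim[g']_J.
\end{equation}
Fix $\kappa\in C_c^\infty(-1,1)$ with integral $1$. On $Q=(-2,2)\times(-1,1)$
define
\[
U(x,y)=\int g(x+ty)\kappa(t)\,dt.
\]
Then $U(x,0)=g(x)$, and $U$ and $\nabla U$ are bounded in $L^p(Q)$ by the first
two terms of \eqref{eq: fold}. For $y\ne0$ and $k=0,1,2$, integration by parts
gives
\[
\partial_x^{2-k}\partial_y^kU(x,y)
=-\frac1y\int\big(g'(x+ty)-g'(x)\big)\,(t^k\kappa(t))'\,dt,
\]
where the term $g'(x)$ contributes zero. Hence
\[
|\nabla^2U(x,y)|^p\lesssim|y|^{-p-1}\int_{|x'-x|<|y|}|g'(x')-g'(x)|^p\,dx'.
\]
Integrating first in $y$, we get $\|\nabla^2U\|_{L^p(Q)}\lesssim[g']_{3J}$. The
function $U$ is Lipschitz, and it is smooth except at the finitely many points
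$(x,0)$ where $g'$ jumps, so this pointwise Hessian is also its distributional
Hessian. Take $Rg=\zeta U$, where $\zeta\in C_c^\infty(Q)$ is fixed and equals $1$
on $J\times\{0\}$.
\end{proof}

\section{Interpolating on $E_1$}\label{sec: line}

Let $J\times\{0\}$ be the convex hull of $E_1$. Given $f:E\to\R$, let $g$ be the
piecewise affine function on $J$ that interpolates $f|_{E_1}$, and put $T_1f=Rg$.
Thus $T_1$ is linear and $T_1f=f$ on $E_1$.

\begin{lem}\label{lem: line}
For every $G\in L^{2,p}(\R^2)$ we have
$\|T_1(G|_E)\|_{L^{2,p}}\lesssim\|G\|_{L^{2,p}}$.
\end{lem}

\begin{proof}
We may assume that $G$ is smooth. Let $w=\partial_xG(\cdot,0)$. By Lemma
\ref{lem: trace}, it suffices to prove $[g']_J\lesssim[w]_J$. (Estimates of this
kind are familiar in finite element theory; compare \cite{B}.)

The grid cuts $J$ into intervals of length $\Delta$. On each such interval $I$,
the slope $g'$ is the mean $(w)_I$ of $w$. Take two of them, $I\ne I'$, and let
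$d=\diam(I\cup I')$. Then
\[
\iint_{I\times I'}|x-x'|^{-p}\,dx\,dx'\lesssim\Delta^2d^{-p}.
\]
For adjacent intervals this holds because $p<2$, and for the others because
$|x-x'|\ge d/3$. By Jensen's inequality and $|x-x'|\le d$,
\[
\iint_{I\times I'}\frac{|(w)_I-(w)_{I'}|^p}{|x-x'|^p}
\lesssim d^{-p}\iint_{I\times I'}|w(x)-w(x')|^p
\le\iint_{I\times I'}\frac{|w(x)-w(x')|^p}{|x-x'|^p}.
\]
Sum over all pairs $I\ne I'$.
\end{proof}

\section{Constructing the interpolant on $E_2$}\label{sec: bumps}

For $v\in V_\ell$ put $c_v=\sum_{k=1}^\ell v_k\varepsilon^k$, so that
$E_2=\{(c_s,\Delta):s\in V_L\}$. For $\ell\ge1$, the \emph{parent} $\pi(v)$ is
obtained by deleting the last letter of $v$. Define radii and weights by
\[
r_\ell=3\varepsilon^{\ell+1}\quad(0\le\ell<L),\qquad r_L=\Delta,\qquad
\nu_\ell=r_\ell^{2-p}.
\]
The energy $\cE$ will be taken with these weights. For $v\in V_\ell$ and
$\ell\ge1$ we have
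\begin{equation}\label{eq: geom}
c_v=c_{\pi(v)}+v_\ell\,r_{\ell-1}/3\quad\text{and}\quad
\Delta\le r_\ell\le r_{\ell-1}/3.
\end{equation}

For $v\in V_\ell$, let $B_v$ be the open disc with center $(c_v,\Delta)$ and
radius $r_\ell$, and let $\frac23B_v$ be the concentric disc of radius
$\frac23r_\ell$. By \eqref{eq: geom}, the discs of the two children of $v$ are
disjoint and contained in $\frac23B_v$. Three facts follow by induction:
\begin{itemize}
\item Discs of the same depth are disjoint.
\item The annuli $B_v\setminus\frac23B_v$, $v\in V$, are pairwise disjoint.
\item For $s\in V_L$, the point $(c_s,\Delta)$ lies in $\frac23B_v$ if
$v\preceq s$, and outside $B_v$ otherwise.
\end{itemize}

Fix a smooth function $\chi$, compactly supported in the open unit disc and equal
to $1$ on the concentric disc of radius $2/3$. Set $\psi_\emptyset(x,y)=y$ for the
root, and
\[
\psi_v(x,y)=y\,\chi\Big(\frac{x-c_v}{r_\ell},\frac{y-\Delta}{r_\ell}\Big)
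\quad\text{for } v\in V_\ell,\ \ell\ge1.
\]
For $\alpha:V\to\R$, define $S\alpha=\sum_{v\in V}\alpha(v)\psi_v$.

\begin{lem}\label{lem: bumps}
Suppose that $\alpha$ represents $\phi$. Then $S\alpha=0$ on $E_1$,
$S\alpha(c_s,\Delta)=\Delta\,\phi(s)$ for every $s\in V_L$, and
$\|S\alpha\|_{L^{2,p}}^p\lesssim\cE(\alpha)$.
\end{lem}

\begin{proof}
Every $\psi_v$ vanishes on the $x$-axis. Also, $\psi_v(c_s,\Delta)$ equals
$\Delta$ if $v\preceq s$ and $0$ otherwise. This gives the first two claims.

We have $\nabla^2\psi_\emptyset=0$. For $v\in V_\ell$ with $\ell\ge1$, the Hessian
of $\psi_v$ vanishes off $B_v\setminus\frac23B_v$. On this annulus
$|y|\le2r_\ell$, so $|\nabla^2\psi_v|\lesssim r_\ell^{-1}$. Hence
$\|\psi_v\|_{L^{2,p}}^p\lesssim r_\ell^{2-p}$. The annuli are disjoint, so the
last claim follows by summation.
\end{proof}

\section{Step I of choosing the coefficients: Sliding a segment}
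\label{sec: slide}

We next obtain coefficients of small energy from an arbitrary function $G$.

\begin{lem}\label{lem: slide}
Let $G\in L^{2,p}(\R^2)$. The function
\[
s\mapsto\frac{G(c_s,\Delta)-G(c_s,0)}{\Delta}\qquad(s\in V_L)
\]
is represented by some $\beta$ with $\cE(\beta)\lesssim\|G\|_{L^{2,p}}^p$.
\end{lem}

\begin{proof}
For $v\in V_\ell$, consider the difference quotient
\[
\Phi(v)=\frac{G(c_v,2r_\ell-\Delta)-G(c_v,r_\ell-\Delta)}{r_\ell}.
\]
Since $r_L=\Delta$, the restriction of $\Phi$ to $V_L$ is the given function. It
is represented by $\beta(\emptyset)=\Phi(\emptyset)$ and
$\beta(v)=\Phi(v)-\Phi(\pi(v))$ for $v\ne\emptyset$. In estimating $\cE(\beta)$,
we may assume that $G$ is smooth.

Fix $v\in V_\ell$ with $\ell\ge1$. Let $\xi$ be the affine function with
$\xi(r_\ell)=c_v$ and $\xi(r_{\ell-1})=c_{\pi(v)}$. By \eqref{eq: geom},
$1/3\le|\xi'|\le1/2$. The map
\[
\gamma(\rho,\tau)=(\xi(\rho),\ \tau\rho-\Delta),\qquad
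r_\ell<\rho<r_{\ell-1},\quad1<\tau<2,
\]
is a bijection onto an open trapezoid $\Gamma_v$. It satisfies
$|\partial_\rho\gamma|\le3$ and $|\det D\gamma|\ge\rho/3$. The integral
$\int_1^2(\partial_yG)(\gamma(\rho,\tau))\,d\tau$ equals $\Phi(v)$ at
$\rho=r_\ell$ and $\Phi(\pi(v))$ at $\rho=r_{\ell-1}$. Differentiating it in
$\rho$ and using H\"older's inequality, we find
\begin{align*}
|\beta(v)|^p&\lesssim\Big(\iint|(\nabla^2G)\circ\gamma|\,d\tau\,d\rho\Big)^p\\
&\le\Big(\int_{r_\ell}^\infty\rho^{-\frac1{p-1}}\,d\rho\Big)^{p-1}
\iint|(\nabla^2G)\circ\gamma|^p\,\rho\,d\tau\,d\rho
\ \lesssim\ r_\ell^{p-2}\int_{\Gamma_v}|\nabla^2G|^p.
\end{align*}
The integral over $(r_\ell,\infty)$ converges because $p<2$. Thus
$\cE(\beta)\lesssim\sum_{v\ne\emptyset}\int_{\Gamma_v}|\nabla^2G|^p$, and it is
enough to check that no point lies in more than two trapezoids.

The trapezoid $\Gamma_v$ projects onto the open interval between $c_v$ and
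$c_{\pi(v)}$. At a fixed depth these intervals are disjoint: those of siblings lie
on opposite sides of $c_{\pi(v)}$, and those with different parents lie in the
disjoint projections of the parents' discs. Moreover,
$r_\ell<y+\Delta<2r_{\ell-1}$ on $\Gamma_v$. Since $2r_{\ell+1}<r_\ell$,
trapezoids whose depths differ by two or more are also disjoint.
\end{proof}

\section{Step II of choosing the coefficients: Linearity}\label{sec: linear}

\begin{proof}[Proof of Theorem \ref{thm: tree}]
Let $\|\cdot\|_p$ be the $L^p$ norm for the uniform probability measure on $V_L$.
Let $M_\ell$ be the operator that averages over the last $L-\ell$ letters; it is a
contraction in this norm. For $\beta:V\to\R$, we view $\beta_\ell=\beta|_{V_\ell}$
as a function on $V_L$ that depends only on the first $\ell$ letters. Then $\beta$
represents $\phi$ exactly when $\phi=\beta_0+\dots+\beta_L$, and
\[
\cE(\beta)=\sum_{\ell=1}^L\lambda_\ell^{1-p}\|\beta_\ell\|_p^p,
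\quad\text{where }\lambda_\ell=(2^\ell\nu_\ell)^{-1/(p-1)}.
\]

Cut $(0,\infty)$, from left to right, into intervals $I_L,\dots,I_1,I_0$ with
$|I_\ell|=\lambda_\ell$ for $\ell\ge1$. Put $P_t=M_\ell$ for $t\in I_\ell$. We
define $\alpha=H\phi$ by
\[
\alpha_0=M_0\phi,\qquad
\alpha_\ell=\frac1{\log2}\int_{I_\ell}(P_t\phi-P_{2t}\phi)\,\frac{dt}t
\quad(1\le\ell\le L).
\]
The integrand vanishes for small $t$ and for $t\in I_0$. For $t\in I_\ell$ it
depends only on the first $\ell$ letters. So $\alpha$ is well defined and linear
in $\phi$. It represents $\phi$ because, for small $\delta$ and large $N$,
\[
\sum_{\ell=1}^L\alpha_\ell
=\frac1{\log2}\Big(\int_\delta^{2\delta}P_t\phi\,\frac{dt}t
-\int_N^{2N}P_t\phi\,\frac{dt}t\Big)=\phi-M_0\phi.
\]

Let $\beta$ be any representation of $\phi$. Define
$a=\|\beta_\ell\|_p/\lambda_\ell$ on $I_\ell$ for $\ell\ge1$, and $a=0$ on $I_0$.
Both $P_t$ and $P_{2t}$ fix $\beta_\ell$ unless $I_\ell$ lies entirely to the left
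of $2t$. Hence
\[
\|P_t\phi-P_{2t}\phi\|_p\le2\sum_{\ell\,:\,I_\ell\subset(0,2t)}\|\beta_\ell\|_p
\le2\int_0^{2t}a.
\]
H\"older's inequality on each $I_\ell$, followed by \eqref{eq: hardy}, now gives
\[
\cE(\alpha)\lesssim\int_0^\infty\Big(\frac1t\int_0^{2t}a\Big)^p\,dt
\lesssim\int_0^\infty a^p=\cE(\beta).\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

Given $f:E\to\R$, define
\[
\phi(s)=\frac{(f-T_1f)(c_s,\Delta)}{\Delta}\quad(s\in V_L),\qquad
Tf=T_1f+S(H\phi).
\]
The map $T$ is linear. Since $T_1f=f$ on $E_1$, Lemma \ref{lem: bumps} shows that
$Tf=f$ on $E$.

Let $G\in L^{2,p}(\R^2)$ satisfy $G|_E=f$. By Lemma \ref{lem: line},
$\|T_1f\|_{L^{2,p}}\lesssim\|G\|_{L^{2,p}}$. The function $G-T_1f$ equals
$\Delta\,\phi(s)$ at $(c_s,\Delta)$, and it vanishes at $(c_s,0)\in E_1$. Applying
Lemma \ref{lem: slide} to this function, we obtain a representation $\beta$ of
$\phi$ with
\[
\cE(\beta)\lesssim\|G-T_1f\|_{L^{2,p}}^p\lesssim\|G\|_{L^{2,p}}^p.
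\]
By Lemma \ref{lem: bumps} and Theorem \ref{thm: tree},
\[
\|S(H\phi)\|_{L^{2,p}}^p\lesssim\cE(H\phi)\lesssim\cE(\beta)
\lesssim\|G\|_{L^{2,p}}^p.
\]
Therefore $\|Tf\|_{L^{2,p}}\lesssim\|G\|_{L^{2,p}}$. Taking the infimum over $G$
yields Theorem \ref{thm: main}. \qed

\begin{thebibliography}{99}

\bibitem{B}
Susanne C. Brenner.
\newblock A nonstandard finite element interpolation estimate.
\newblock {\em Numer. Funct. Anal. Optim.}, 20:245--250, 1999.

\bibitem{CI}
Jacob Carruth and Arie Israel.
\newblock An example related to Whitney's extension problem for $L^{2,p}(\R^2)$
when $1<p<2$.
\newblock {\em Adv. Nonlinear Stud.}, doi:10.1515/ans-2023-0126, 2024.
arXiv:2312.07642.

\bibitem{CI2}
Jacob Carruth and Arie Israel.
\newblock The Sobolev extension problem on trees and in the plane.
\newblock arXiv:2406.12097, 2024.

\bibitem{DFRS}
Marjorie Drake, Charles Fefferman, Kevin Ren, and Anna Skorobogatova.
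\newblock Sobolev extension in a simple case.
\newblock {\em Adv. Nonlinear Stud.}, 25(2):260--278, 2025.

\bibitem{FIL}
Charles Fefferman, Arie Israel, and Garving K. Luli.
\newblock Sobolev extension by linear operators.
\newblock {\em J. Amer. Math. Soc.}, 27(1):69--145, 2014.

\bibitem{FK}
Charles Fefferman and Bo'az Klartag.
\newblock Linear extension operators for Sobolev spaces on radially symmetric
binary trees.
\newblock {\em Adv. Nonlinear Stud.}, 23(1):20220075, 2023.

\bibitem{G}
Emilio Gagliardo.
\newblock Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi
di funzioni in $n$ variabili.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 27:284--305, 1957.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood, and G. P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{I}
Arie Israel.
\newblock A bounded linear extension operator for $L^{2,p}(\R^2)$.
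\newblock {\em Ann. of Math.}, 178(1):183--230, 2013.

\bibitem{YYZ}
Dachun Yang, Wen Yuan, and Yirui Zhao.
\newblock Planar Sobolev extension and trace.
\newblock arXiv:2612.16956, 2026.

\end{thebibliography}

\end{document}
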